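# The threshold for nucleation in the cyclic cellular automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclic cellular automaton is a simple model of an excitable medium. Each site of a graph carries one of $\kappa$ colours, arranged in a cycle, and takes the next colour whenever a neighbour has it. From independent uniform colours, a small square grid freezes, while a large one is taken over by waves that never stop. The question considered here is how large the grid must be for this to happen. The critical side length is shown to be $\exp(\frac12\kappa\log\kappa+O(\kappa))$, and the same expression gives the time at which the origin of $\mathbb Z^2$ first changes colour. In particular, the critical length grows faster than exponentially, unlike that of the related Greenberg–Hastings model. The proof has parallels with the analysis by pairs of sites that Coker and Gunderson developed for bootstrap percolation with recovery.

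## 1 Introduction

The cyclic cellular automaton is a deterministic process in which every site of a graph has one of $\kappa$ colours and each colour is replaced, on contact, by its successor. When $\kappa$ is large and the initial colours are random, almost all sites are unable to change at first. One would like to know, in terms of $\kappa$, how much space is needed for lasting activity to appear.

Cyclic systems with random updates were introduced by Bramson and Griffeath [2]. Fisch [5] showed that the deterministic automaton on $\mathbb Z$ freezes if and only if $\kappa\ge5$. On $\mathbb Z^2$, Fisch, Gravner and Griffeath [6] showed that it never freezes. The reason is that the initial configuration contains *defects*, which are cycles of sites along which the colours wind around the colour cycle, and a defect is never destroyed.

They also described a metastable regime for large $\kappa$, popularised by Dewdney [4]. In simulations, a few droplets grow through a frozen background, and defects are created inside these droplets. Their account of this regime rests on simulation and heuristics, and leaves open the scale on which nucleation takes place.

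In related models, the growth of droplets determines this scale. For $2$-neighbour bootstrap percolation with density $p$, Aizenman and Lebowitz [1] showed that the critical length is exponential in $1/p$, and Holroyd [9] found the constant. For the Greenberg–Hastings model with $\kappa$ colours, Fisch, Gravner and Griffeath [7] showed that it is exponential in $\kappa$. For the cyclic automaton, counting small clusters as in [1] gives a lower bound of the form $e^{c\kappa}$, while initial defects give an upper bound of $\kappa^{\kappa/2+O(1)}$. I know of no earlier result that decides between these two orders of growth.

**Definition 1.** Let $\Lambda$ be a square grid or $\mathbb Z^2$, with nearest-neighbour adjacency. Let $(\xi_0(x))_{x\in\Lambda}$ be independent and uniform in $\mathbb Z/\kappa\mathbb Z$. For $t\ge0$, set
$$
\xi_{t+1}(x)=\begin{cases}\xi_t(x)+1&\text{if some neighbour $y$ of $x$ has }\xi_t(y)=\xi_t(x)+1,\\ \xi_t(x)&\text{otherwise.}\end{cases}
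$$
The grid *nucleates* if every site changes colour infinitely often. The *critical length* is
$$
L_c(\kappa)=\min\{L:\ \mathbb P([L]^2\text{ nucleates})\ge1/2\}.
$$

By Lemma 6 below, a finite grid that does not nucleate reaches a fixed configuration. The main result is that the upper bound from initial defects is correct up to a factor $e^{O(\kappa)}$.

**Theorem 2.** *There is a constant $c>0$ such that, as $\kappa\to\infty$,*
$$
\mathbb P([L]^2\text{ nucleates})=\begin{cases}o(1)&\text{if }L\le(c\kappa)^{\kappa/2},\\ 1-o(1)&\text{if }L\ge\kappa^{\kappa/2+2}.\end{cases}
$$

**Corollary 3.** $\log L_c(\kappa)=\frac12\kappa\log\kappa+O(\kappa)$.

The same scale governs the lifetime of the metastable state on the infinite lattice.

**Theorem 4.** *Let $\sigma$ be the first time at which the origin of $\mathbb Z^2$ changes colour. There is a constant $c>0$ such that, as $\kappa\to\infty$,*
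$$
\mathbb P\big((c\kappa)^{\kappa/2}\le\sigma\le\kappa^{\kappa/2+5}\big)\to1.
$$

The proof has parallels with the work of Coker and Gunderson [3] on a bootstrap process in which infected sites can recover. That process is not monotone. Their idea was that single sites have no lasting effect, so the process can be studied through pairs of sites, called $2$-tiles. From these it grows monotonically until it meets a gap.

Here a $2$-tile is a pair of neighbours whose initial colours differ by at most one. All activity starts from such pairs, and a monotone set of bonds grows out of them. A gap is now a missing colour: a droplet stops unless it finds each successive colour on its boundary.

What differs from [3] is the cost of avoiding gaps. To go around the colour cycle $\tau$ times, a droplet must in effect absorb order $\kappa\log\tau$ sites on most of these revolutions. At its natural speed, it would absorb only $O(\tau)$ sites per revolution. The difference has to be supplied by long paths of unusually similar colours, and in two dimensions a new supply is needed at every scale. This makes large droplets so unlikely that they give little help in forming a defect.

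Section 2 describes the growth from $2$-tiles. The monotonicity of open bonds and the role of defects are due to [6]. The lifting of colours to integer heights is also a known device; see Gravner, Lyu and Sivakoff [8] for three colours. Section 3 gives the short lower bound on the probability of nucleation. Section 4 gives the upper bound, which is the new part, and completes the proofs. The counting of fast paths there is in the spirit of first passage percolation [10].

### 1.1 Notation

Edges of the lattice are called *bonds*, and distances between sites are in the $\ell_1$ norm. For an integer $r\ge1$, a ball of radius $r$ has at most $5r^2$ sites, and a ball of radius $2r$ has at most $13r^2$. A set of sites is *linked* if any two of its sites are joined by a sequence of its sites with steps of length at most $3$.

Let $n_t(x)$ be the number of colour changes of $x$ up to time $t$. For a bond $xy$, let $\|xy\|$ be the distance between $\xi_0(x)$ and $\xi_0(y)$ in the colour cycle. The *variation* of a set $F$ of bonds is
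$$
\operatorname{var}(F)=\sum_{xy\in F}\|xy\|.
$$

The letter $C$ denotes absolute constants that may change from line to line, and $\kappa$ is assumed to be sufficiently large. Unless $\mathbb Z^2$ is specified, $\Lambda$ is a finite square grid.

### 1.2 Probabilistic tools

Three elementary estimates are used. First, if $F$ is an acyclic set of $f\ge1$ bonds, then
$$
\mathbb P(\operatorname{var}(F)\le v)\le\left(\frac{2e(v/f+1)}{\kappa}\right)^f. \tag{1}
$$
Indeed, the colour differences along these bonds are independent and uniform, and at most $2^f\binom{\lfloor v\rfloor+f}{f}$ vectors in $\mathbb Z^f$ have $\ell_1$ norm at most $v$.

Second, fix a site $a$ and $1\le k\le N$. The number of $k$-element sets that are contained in some linked set of at most $N$ sites containing $a$ is at most
$$
(22N/k)^{2k}. \tag{2}
$$
To see this, list the $k$ sites in the order in which they are met by a tour of a spanning tree of the linked set, starting at $a$. The successive distances $d_1,\dots,d_k$ have sum at most $6N$. There are at most $(7eN/k)^k$ choices for these distances, and then at most $\prod_i(4d_i+1)\le(25N/k)^k$ choices for the sites. Note that (2) is increasing in $k$ for $0<k\le N$.

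Third, draw $n\ge1$ independent uniform colours and set $\mu=\kappa e^{-2n/\kappa}$. Then
$$
\mathbb P(\text{at most $\mu/2$ colours are missed})\le2e^{-\mu/8}. \tag{3}
$$
For this, draw instead a Poisson number of colours with mean $2n$. This number is at least $n$ with probability at least $1/2$. The number of missed colours is then binomial with mean $\mu$, and Chernoff's bound applies.

## 2 Growth from pairs of sites

**Definition 5.** A bond $xy$ is *open* at time $t$ if $\xi_t(y)-\xi_t(x)\in\{-1,0,1\}$. A *$2$-tile* is a bond that is open at time $0$. A site is *active* if it is incident to an open bond, and $\mathcal A_t$ denotes the set of sites active at time $t$. A *cluster* is a component of $\mathcal A_t$ under open bonds. An *island* is a component of $\mathcal A_t$ under all bonds.

Only active sites can change colour. For a bond $xy$, choose an integer $D_0\equiv\xi_0(y)-\xi_0(x)\pmod\kappa$ and set
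$$
D_t=D_0+n_t(y)-n_t(x).
$$

**Lemma 6.** *The following hold on a square grid and on $\mathbb Z^2$.*

(a) *Once $D_t$ enters a set $\{j\kappa-1,j\kappa,j\kappa+1\}$ with $j\in\mathbb Z$, it stays in that set. In particular, open bonds stay open.*

(b) *During any time interval $[u,t]$, the numbers of changes of two neighbours differ by at most $\kappa$. They differ by at most $2$ if the bond between them is open at time $u$.*

(c) *Every site of $\mathcal A_{t+1}\setminus\mathcal A_t$ is joined to $\mathcal A_t$ by a bond open at time $t+1$. Every cluster contains a $2$-tile.*

*Proof.* The sequence $D_t$ moves by at most one in each step. If $D_t\equiv1$, then $x$ changes, so $D_{t+1}\in\{D_t-1,D_t\}$. The case $D_t\equiv-1$ is symmetric, and (a) follows. The sequence cannot cross any of the sets in (a), which gives (b).

If a bond opens at time $t+1$, then one of its ends has just changed colour and so was active at time $t$. This gives the first part of (c). The second follows by considering a bond of the cluster that opened earliest. ∎

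Thus the open bonds form a monotone process, although the colours do not. To record how clusters merge, list the bonds in order of their opening times, breaking ties by a fixed rule. Keep each bond that does not form a cycle with those already kept. Let $\mathcal F_t$ be the forest of kept bonds that are open at time $t$. These forests increase with $t$, and the trees of $\mathcal F_t$ span the clusters.

Call a time $t$ *regular* if every tree of $\mathcal F_t$ has diameter at most $\kappa-2$. If $t$ is regular, so are all earlier times.

Let $T$ be a tree of $\mathcal F_t$. Choose integers $h_t(x)$, for $x\in T$, whose differences agree modulo $\kappa$ with those of $\xi_t$, and which differ by at most one across each bond of $T$. They are unique up to a common additive constant. For $u\le t$, set
$$
h_u(x)=h_t(x)-n_t(x)+n_u(x),
$$
and call $H(x)=h_0(x)$ the *height* of $x$. On $T$, the function $H-\xi_0$ is constant modulo $\kappa$.

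The next lemma says that growth leaves no gaps in the heights.

**Lemma 7.** *Suppose that $t=0$ or that $t-1$ is regular, and let $T$ be a tree of $\mathcal F_t$.*

(a) *Every value $h_u(x)$, with $x\in T$ and $u\le t$, is the height of a site of $T$. In particular, $n_t(x)<|T|$.*

(b) *Let $s\in\mathbb Z$, and let $Q\ne T$ be a component of the subforest of $T$ induced by $\{H\le s\}$. Then $Q$ contains a site of height $s$.*

(c) *If such a component $Q$ contains a site of height $s-j$, then $|Q|>j$.*

*Proof.* By Lemma 6(a), the values of $h_u$ differ by at most one across every bond of $T$ that is open at time $u$.

Suppose that $x\in T$ changes between times $u$ and $u+1\le t$, taking the colour of a neighbour $y$. Then $x$ and $y$ lie in one tree of $\mathcal F_u$, which is a subtree of $T$. Since $u$ is regular, $|h_u(y)-h_u(x)|\le\kappa-2$. This difference is congruent to $1$, so
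$$
h_{u+1}(x)=h_u(x)+1=h_u(y). \tag{4}
$$
Part (a) follows by induction on $u$.

For (b), among the bonds $xy$ of $T$ with $x\in Q$ and $y\notin Q$, choose one with the least opening time $u$. Before time $u$, no open bond leaves $Q$. Otherwise, its ends would be joined by a path in $\mathcal F_{u-1}$, and some bond of that path would contradict the choice of $xy$. By (4), the maximum of $h_v$ over $Q$ is therefore constant for $0\le v\le u$. Since $H(y)\ge s+1$,
$$
\max_QH\ge h_u(x)\ge h_u(y)-1\ge s.
$$

For (c), apply (b) at each of the levels $s-j,\dots,s$ to the component containing the given site. ∎

It follows that the heights cannot oscillate much along a tree.

**Lemma 8.** *Under the hypotheses of Lemma 7, the following hold.*

(a) *Every path in $T$ has variation at most $2|T|$.*

(b) *Suppose that $H\ge0$ on $T$, and let $s\ge0$. Given $k$ disjoint paths in $T$, those of their bonds that have both ends in $\{H\le s\}$ have total variation at most $2ks+2|T|$.*

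*Proof.* Root $T$ at any site. Define the *drop* of a bond from a parent $x$ to a child $y$ to be $\max\{H(x)-H(y),0\}$.

For each integer $j$ with $H(y)\le j<H(x)$, the site $y$ is the closest to the root in its component of $\{H\le j\}$. By Lemma 7(b), that component contains a site of height $j$. Different pairs $(xy,j)$ give different sites, so the total drop in $T$ is at most $|T|$.

Since $\|xy\|\le|H(x)-H(y)|$, part (a) follows by rooting $T$ at each end of the path in turn.

For (b), split each path into at most two pieces directed away from the root. Along each piece, the total variation of $\min\{H,s\}$ is its net increase plus twice its total decrease. This is at most $s$ plus twice the drop of the piece. Summing over the pieces gives the bound. ∎

Finally, $2$-tiles are sparse.

**Lemma 9.** *With probability at least $1-|\Lambda|(C/\kappa)^\kappa$, no linked set of at most $\kappa^{5/4}$ sites contains $2\kappa$ disjoint $2$-tiles.*

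*Proof.* Choose a site of the linked set, one end of each tile, and the directions of the tiles. By (2), the probability of failure is at most
$$
|\Lambda|\,(11\kappa^{1/4})^{4\kappa}\,4^{2\kappa}\,(3/\kappa)^{2\kappa}\le|\Lambda|(C/\kappa)^\kappa. \qquad∎
$$

If a set contains fewer than $2\kappa$ disjoint $2$-tiles, then all of its $2$-tiles together cover at most $16\kappa$ sites. Indeed, each covered site is within distance one of a maximal disjoint family, and only eight sites are within distance one of a given tile.

## 3 Lower bound for probability of nucleation

This section is a quantitative form of the defect argument of [6].

**Lemma 10.** *Let $L\ge\kappa$, and let $\Lambda$ be $[L]^2$ or $\mathbb Z^2$. With probability at least $1-\exp(-L^2\kappa^{-\kappa-3})$, for every $t$ there is a site $x\in[L]^2$ such that*
$$
n_t(y)\ge\frac{t}{\kappa+1}-\kappa\|x-y\|_1\qquad\text{for all }y\in\Lambda.
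$$

*Proof.* The boundary of a $2\times\lceil\kappa/2\rceil$ rectangle is a cycle of length $\kappa$ or $\kappa+1$. With probability at least $\kappa^{-\kappa-1}$, its colours read $0,1,\dots,\kappa-1$ in order, with the last colour repeated if $\kappa$ is odd. The square $[L]^2$ contains at least $L^2/\kappa^2$ disjoint such rectangles. Hence one of them has this colouring with the stated probability.

Orient that cycle in the direction of increasing colour, and take $D_0\in\{0,1\}$ on each of its bonds. The sum of the $D_t$ around the cycle equals $\kappa$ for all $t$, because the terms $n_t$ cancel. By Lemma 6(a), each $D_t$ lies in $\{-1,0,1\}$, so at least one of them equals $1$.

Thus some site of the cycle changes at every step, and one of them has $n_t(x)\ge t/(\kappa+1)$. Now apply Lemma 6(b) along a shortest path from $x$ to $y$. ∎

Taking $L\ge\kappa^{\kappa/2+2}$ proves the second case of Theorem 2. Taking $L=\lceil\kappa^{\kappa/2+2}\rceil$, $y=0$ and $t=\lfloor\kappa^{\kappa/2+5}\rfloor$ proves the upper bound in Theorem 4.

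## 4 Upper bound for probability of nucleation

If the grid nucleates, then by Lemma 7(a) some time is not regular. At the first such time, a tree contains a path on $\kappa$ sites. If the island containing this path has about $X\kappa$ sites, then Lemma 8(a) and (1) show that the colours on the path have probability about $(CX/\kappa)^\kappa$. The task is to compensate for the factor $X^\kappa$. This is done by showing that so large an island is unlikely, even when the colours on the path are given.

**Definition 11.** An *$X$-droplet at a site $a$* is a pair $(W,t)$ such that

- $t$ is regular and $W$ is a union of islands at time $t$,
- $W\cup\{a\}$ is linked and $X\kappa/10\le|W|\le X\kappa$, and
- $W$ contains fewer than $2\kappa$ disjoint $2$-tiles.

Throughout Sections 4.1 and 4.2, fix a site $a$, a set $\Gamma$ of at most $\kappa$ sites, and a colouring of $\Gamma$. Let $\mathbb P'$ be the law of $\xi_0$ conditioned on that colouring. The number $X$ satisfies
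$$
X_0\le X\le\kappa^{1/4},
$$
where $X_0$ is a sufficiently large absolute constant. It is chosen after all the other constants.

For a droplet $(W,t)$, write $n=n_t$ and $n^*=\max_Wn$. By Lemma 7(a), $n^*<X\kappa$. On each tree of $\mathcal F_t$ in $W$, choose the additive constant so that the minimum of $h_t$ is $n^*$. Since $t$ is regular,
$$
0\le n^*-n(y)\le H(y)<n^*-n(y)+\kappa\qquad(y\in W). \tag{5}
$$
By Lemma 7(a), every tree in $W$ has a site of height at least $n^*$. Set
$$
W_s=\{y\in W:H(y)\le s\}.
$$
Call the droplet *young* if $n^*\le2X^{1/4}\kappa$, and *old* otherwise.

### 4.1 Traversing the colours

An old droplet has gone around the colour cycle many times without meeting a gap. The next lemma shows that it must have absorbed many sites in doing so. Set $\alpha=1/2000$.

**Lemma 12.** *Let $X^{1/8}\le\tau\le X^{1/4}$. The $\mathbb P'$-probability that there is an old $X$-droplet at $a$ with*
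$$
|W_{\tau\kappa}|<\alpha\tau\kappa\log X \tag{6}
$$
*is at most $\exp(-\kappa X^{1/20})$.*

*Proof.* A union bound over the sets $W$ would be too wasteful. Instead, the union bound is taken over the $2$-tiles, from which the rest of the droplet can be explored.

The *record* of a droplet consists of the set $Z=W\cap\mathcal A_0$ and the numbers
$$
\nu(z)=\lfloor(n^*-n(z))/\kappa\rfloor\in[0,X]\qquad(z\in Z).
$$
Since $|Z|\le16\kappa$, estimate (2) shows that there are at most $X^{50\kappa}$ possible records. Fix one of them, $(Z,\nu)$.

*The exploration.* Begin by looking at the colours on $Z\cup\Gamma$. Set $U_0=Z$, and let each site of $Z$ be its own *representative*. For $u=0,1,2,\dots$, do the following.

1. Reveal, one at a time, the initial colours of those neighbours of $U_u$ that have not yet been seen. Call these sites *cards*.
2. Apply one step of the automaton to the sites of $U_u$. Use the simulated colours on $U_u$ and the initial colours outside it.
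3. Obtain $U_{u+1}$ by adding every site that is now joined to $U_u$ by an open bond. Such a site inherits the representative of a site of $U_u$ to which it is so joined.

Just before a card $y$ is revealed at time $u$, choose a neighbour $x\in U_u$ and let $z$ be the representative of $x$. Put $y$ on the stack numbered $\lfloor\rho(y)/(10\kappa)\rfloor$, where
$$
\rho(y)=\kappa\nu(z)+n_u(z)
$$
and $n_u(z)$ is taken from the simulation. The stack is chosen before the colour is seen. The colours on the stacks may therefore be realised as initial segments of independent sequences of independent uniform colours.

*Comparison with the droplet.* Suppose that $(W,t)$ is an old droplet with this record that satisfies (6). Any neighbour of $W$ that is active by time $t$ belongs to $W$. By induction and Lemma 6(c), it follows that for all $u\le t$ we have $U_u=W\cap\mathcal A_u$ and the simulated colours are correct. In particular, every site of $W\setminus(Z\cup\Gamma)$ is drawn as a card by time $t$. Also, each site lies in the same cluster as its representative.

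Let $y$ be drawn at a time $u\le t$, with $x$ and $z$ as above. Then $y$ is inactive at time $u$, so $n_u(y)=0$. The sites $x$ and $z$ are joined by at most $\kappa-2$ bonds that are open at time $u$. Lemma 6(b) gives
$$
|n(y)-(n(z)-n_u(z))|\le3\kappa.
$$
Hence
$$
-3\kappa\le n^*-n(y)-\rho(y)<4\kappa. \tag{7}
$$
If $y\in W$, then (5) also gives
$$
-3\kappa\le H(y)-\rho(y)<5\kappa. \tag{8}
$$

Set $J=\lfloor\tau/10\rfloor-1$, so that $J\ge2\tau/25$, and consider the stacks $0,\dots,J-1$. Since $n^*>\tau\kappa$, inequality (7) shows that each card put on these stacks by time $t$ has $n(y)>0$. It therefore belongs to $W$, and by (8) it belongs to $W_{\tau\kappa}$. Set
$$
n_0=\lfloor50\alpha\kappa\log X\rfloor.
$$
By (6), fewer than $J/4$ of these stacks receive more than $n_0$ cards by time $t$.

*There are no gaps.* Choose $x_0\in W$ with $n(x_0)=n^*$. Then $H(x_0)<\kappa$ and $h_t(x_0)\ge n^*$. By Lemma 7(a), every integer in $[\kappa,n^*]$ is a height in the tree of $x_0$. Consequently, for each $0\le i<J$, all $\kappa$ initial colours occur among the sites of that tree with
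$$
(10i+5)\kappa\le H<(10i+6)\kappa. \tag{9}
$$
By (8), each of these sites is either on stack $i$ or in $Z\cup\Gamma$.

Since $|Z\cup\Gamma|\le17\kappa$, at most $J/4$ of the ranges (9) contain more than $68\kappa/J$ sites of $Z\cup\Gamma$. Thus, for at least $J/2$ values of $i$, the first $n_0$ terms of the sequence for stack $i$ miss at most $68\kappa/J$ colours.

Now $\mu=\kappa e^{-2n_0/\kappa}\ge\kappa X^{-1/20}$, and $68\kappa/J\le\mu/2$ because $J\ge2X^{1/8}/25$. By (3), independence and a union bound over the records, the required probability is at most
$$
X^{50\kappa}\,2^J\,(2e^{-\mu/8})^{J/2}\le X^{50\kappa}\,4^J\exp\big(-\kappa X^{3/40}/200\big)\le\exp(-\kappa X^{1/20}). \qquad∎
$$

### 4.2 Growing droplets

A droplet that absorbs many sites in few revolutions contains many paths of small variation. The probability of such paths is bounded first.

Let $E(m,\theta)$ be the event that there is a family of paths, possibly overlapping, with the following properties:

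- each path has at least $X^{1/8}$ bonds, and their lengths sum to $m$;
- their starting sites lie in a linked set of at most $X\kappa+1$ sites containing $a$;
- some acyclic set $F$ of at least $m/2$ of their bonds has $\operatorname{var}(F)\le m\kappa/\theta$.

**Lemma 13.** *There is an absolute integer constant $K$ such that, whenever $16\kappa\le m\le X\kappa$ and $K\le\theta\le\kappa$,*
$$
\mathbb P'(E(m,\theta))\le e^{-m}(K/\theta)^{m/4}.
$$

*Proof.* There are at most $mX^{-1/8}$ paths. By (2), the number of possible sets of starting sites is at most
$$
m\,(2X^{9/8})^{2mX^{-1/8}}\le4^m.
$$
There are at most $2^m$ choices for the numbers of paths starting at these sites, $2^m$ for their lengths, $4^m$ for their steps, and $2^m$ for $F$. This gives at most $128^m$ choices in all.

Delete from $F$ the at most $4\kappa$ bonds that meet $\Gamma$. At least $m/4$ bonds remain, and the conditioning does not affect them. By (1), if $10e\le\theta\le\kappa$, the probability that their variation is at most $m\kappa/\theta$ is at most $(10e/\theta)^{m/4}$. Any integer $K\ge128^4\cdot10e^5$ will do. ∎

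The following deterministic lemma supplies the paths. It is the step that depends on the dimension being two.

**Lemma 14.** *Let $(W,t)$ be an $X$-droplet and let $r\ge1$ be an integer. Suppose that each site of $Y\subseteq W_s$ lies in a component with more than $5r^2$ sites of the subforest of $\mathcal F_t$ induced by $W_s$. Then this subforest contains $\lceil|Y|/(13r^2)\rceil$ disjoint paths, each with $r$ bonds.*

*For any $k$ of these paths and any $s'\ge0$, their bonds with both ends in $W_{s'}$ have total variation at most $2ks'+2X\kappa$.*

*Proof.* Greedily choose $\lceil|Y|/(13r^2)\rceil$ sites of $Y$ at pairwise distances greater than $2r$. The component of each chosen site leaves the ball of radius $r$ around it, and so contains a path of $r$ bonds starting there. These paths are disjoint. The last statement is Lemma 8(b), summed over the trees in $W$. ∎

For an old droplet, one scale gives a bound of the form $X^{-\beta\kappa}$ with a small constant $\beta$. A sufficiently large exponent is obtained by using several scales.

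**Proposition 15.** *The $\mathbb P'$-probability that there is an $X$-droplet at $a$ is at most $X^{-4\kappa}$.*

*Proof.* Set $\beta=\alpha/(104K)$, and fix integers $M\ge5/\beta$ and $R\ge e^{20/\beta}$. Each value of $m$ used below is deterministic and lies in $[16\kappa,X\kappa]$. Since $m\ge\kappa\ge X^4$, it also satisfies
$$
2X\kappa\le\frac{m\kappa}{2KR}. \tag{10}
$$

**Case 1: the droplet is young.** Set $s=3X^{1/4}\kappa$ and $r=\lceil12KX^{1/4}\rceil$. By (5), $W_s=W$.

Every cluster contains a $2$-tile, so $W$ has fewer than $2\kappa$ clusters. Those with at most $5r^2$ sites cover at most $10\kappa r^2\le X\kappa/20$ sites. Let $Y$ be the rest of $W$, so that $|Y|\ge X\kappa/20$.

Lemma 14 gives $k=\lceil X\kappa/(260r^2)\rceil$ disjoint paths of total length $m=kr\ge5\kappa\log X$. By (10), their variation is at most
$$
2ks+2X\kappa\le m\kappa/K.
$$
Hence $E(m,K)$ occurs. By Lemma 13, this has probability at most $e^{-m}\le X^{-5\kappa}$.

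**Case 2: the droplet is old.** For $0\le j\le M$, set
$$
\tau_j=R^j\lceil X^{1/8}\rceil,\qquad s_j=(\tau_j+1)\kappa,\qquad r_j=8K\tau_j.
$$
Then $\tau_M\le X^{1/4}$ and $s_j\le2\tau_j\kappa<n^*$. By Lemma 12, except on an event of probability $M\exp(-\kappa X^{1/20})$, every old droplet at $a$ satisfies
$$
|W_{\tau_j\kappa}|\ge\alpha\tau_j\kappa\log X\qquad(1\le j\le M).
$$
Assume that this holds.

Since $s_j<n^*$, no component of $W_{s_j}$ is a whole tree. By Lemma 7(c), each site of $W_{\tau_j\kappa}$ lies in a component of $W_{s_j}$ with more than $\kappa>5r_j^2$ sites. Lemma 14 therefore gives
$$
k_j=\left\lceil\frac{\alpha\tau_j\kappa\log X}{13r_j^2}\right\rceil
$$
disjoint paths of length $r_j$ in $W_{s_j}$. Let $F_j$ be the set of their bonds. Its size $m_j=k_jr_j$ satisfies
$$
\beta\kappa\log X\le m_j\le2\beta\kappa\log X.
$$

Let $F_j^-$ consist of the bonds of $F_j$ with both ends in $W_{s_{j-1}}$, and set $F_j^+=F_j\setminus F_j^-$. Lemma 14 and (10) give
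$$
\operatorname{var}(F_j)\le2k_js_j+2X\kappa\le\frac{m_j\kappa}{K},
\qquad
\operatorname{var}(F_j^-)\le2k_js_{j-1}+2X\kappa\le\frac{m_j\kappa}{KR}.
$$

Suppose first that $|F_j^-|\ge m_j/2$ for some $j$. Then $E(m_j,KR)$ occurs, and this has probability at most $R^{-m_j/4}\le X^{-5\kappa}$.

Otherwise, $|F_j^+|\ge m_j/2$ for every $j$. The sets $F_j^+$ are pairwise disjoint, because for $i<j$ every bond of $F_i$ has both ends in $W_{s_{j-1}}$. Their union is contained in $\mathcal F_t$, so it is acyclic. With $m=m_1+\dots+m_M$, it has at least $m/2$ bonds and variation at most $m\kappa/K$. Hence $E(m,K)$ occurs, and this has probability at most $e^{-m}\le X^{-M\beta\kappa}\le X^{-5\kappa}$.

Adding the contributions of the two cases gives
$$
(M+2)X^{-5\kappa}+M\exp(-\kappa X^{1/20})\le X^{-4\kappa}. \qquad∎
$$

### 4.3 From droplets to the whole grid

It remains to stop the process at a time when Proposition 15 can be applied, in the manner of Aizenman and Lebowitz [1].

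**Theorem 16.** *With probability at least $1-|\Lambda|(C/\kappa)^\kappa$, every time is regular and every island, at every time, has fewer than $\kappa^{5/4}/2$ sites. On this event, each site changes colour fewer than $\kappa^{5/4}$ times.*

*Proof.* The second statement follows from the first by Lemma 7(a). For the first, assume that the event in Lemma 9 holds, and let $t$ be the first time at which the conclusion fails.

The following observation is used twice. Suppose that $t\ge1$ and that $I$ is an island at time $t$. By Lemma 6(c), every site of $I$ is within distance one of $I\cap\mathcal A_{t-1}$. This set is therefore a linked union of islands at time $t-1$, and it has at least $|I|/5$ sites.

**Case 1: some island $I$ at time $t$ has at least $\kappa^{5/4}/2$ sites.** Suppose that $t=0$. Take a connected subset of $I$ with $\lfloor\kappa^{5/4}/2\rfloor$ sites, and add to it a $2$-tile at each of its sites. The resulting linked set has at most $\kappa^{5/4}$ sites, and more than $16\kappa$ of them are covered by its $2$-tiles. This contradicts the event in Lemma 9.

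Hence $t\ge1$. Add the islands that make up $I\cap\mathcal A_{t-1}$ one at a time, keeping their union $W$ linked, until $|W|\ge\kappa^{5/4}/10$. Each has fewer than $\kappa^{5/4}/2$ sites, so $|W|\le\kappa^{5/4}$. Thus $(W,t-1)$ is a $\kappa^{1/4}$-droplet at any of its sites. By Proposition 15 with $\Gamma=\emptyset$, this case has probability at most $|\Lambda|\kappa^{-\kappa}$.

**Case 2: all islands at time $t$ have fewer than $\kappa^{5/4}/2$ sites, but $t$ is not regular.** Some tree of $\mathcal F_t$ contains a path $\Gamma$ on $\kappa$ sites. Let $a$ be its first site, and let $I$ be the island containing it. By Lemma 8(a),
$$
\operatorname{var}(\Gamma)\le2|I|.
$$
There are at most $|\Lambda|4^\kappa$ possible paths. For each of them and each $X\ge1$, estimate (1) gives
$$
\mathbb P(\operatorname{var}(\Gamma)\le2X\kappa)\le(CX/\kappa)^{\kappa-1}. \tag{11}
$$
Taking $X=X_0$, the possibility that $\operatorname{var}(\Gamma)\le2X_0\kappa$ contributes at most $|\Lambda|(C/\kappa)^\kappa$. This includes the case $t=0$, in which all bonds of $\Gamma$ are $2$-tiles.

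Otherwise, $t\ge1$ and $|I|>X_0\kappa$. Choose $X=2^iX_0$, with $i\ge1$, such that
$$
X\kappa/2<|I|\le X\kappa.
$$
Then $X\le\kappa^{1/4}$ and $\operatorname{var}(\Gamma)\le2X\kappa$. By the observation above, $(I\cap\mathcal A_{t-1},t-1)$ is an $X$-droplet at $a$.

The event in (11) depends only on the colours on $\Gamma$. Conditioning on these colours and applying Proposition 15, the remaining probability is at most
$$
|\Lambda|\,4^\kappa\sum_{X=2^iX_0,\ i\ge1}(CX/\kappa)^{\kappa-1}X^{-4\kappa}\le|\Lambda|(C/\kappa)^\kappa. \qquad∎
$$

With $C$ as in Theorem 16 and $c=1/(2C)$, a grid of side $L\le(c\kappa)^{\kappa/2}$ nucleates with probability at most $2^{-\kappa}$. Together with Section 3, this proves Theorem 2 and Corollary 3.

*Proof of Theorem 4.* The upper bound was proved in Section 3. For the lower bound, let $L=\lfloor(c\kappa)^{\kappa/2}\rfloor$ and $\Lambda=[-L,L]^2$. Up to time $L$, the origin has the same colours in $\Lambda$ as in $\mathbb Z^2$. The event in Theorem 16 holds for $\Lambda$ with probability $1-o(1)$.

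Suppose that it holds and that the origin changes colour. Then the origin lies in a tree $T$ of some $\mathcal F_t$, with $2\le|T|\le\kappa^{5/4}$. Let $\ell\ge1$ be the length of a longest path in $T$ starting at the origin, so that $|T|\le5\ell^2$. By Lemma 8(a), this path has variation at most
$$
2|T|\le2\sqrt5\,\ell\,|T|^{1/2}\le5\kappa^{5/8}\ell.
$$
By (1), the probability that there is such a path from the origin is at most
$$
\sum_{\ell\ge1}(C\kappa^{-3/8})^\ell=o(1).
$$
Hence $\sigma>L$ with probability $1-o(1)$. ∎

The results above place $L_c(\kappa)^{2/\kappa}/\kappa$ between two positive constants, and it remains open whether this ratio converges. It would also be interesting to consider $\mathbb Z^d$ with $d\ge3$. There, the paths obtained as in Lemma 14 at scale $\tau$ have total length only of order $\kappa\tau^{2-d}\log\tau$. This suggests that $\sigma$ may be merely exponential in $\kappa$ in higher dimensions, but no such statement is proved here.
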